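\documentclass[reqno,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\hat b}
\newcommand{\ind}{\mathbf{1}}

\title{The degree-restricted random process\\ stops saturating at logarithmic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random $d$-process tries to build a $d$-regular graph on $n$ vertices greedily: it keeps adding a uniformly random new edge between two vertices of degree less than~$d$, until no such edge exists. Erd\H{o}s asked how many vertices are left with degree less than~$d$. Ruci\'nski and Wormald proved in 1992 that, for fixed~$d$, typically at most one is.

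We answer the question for all $d=d(n)$ with $n-d\to\infty$. The process typically reaches $\lfloor dn/2\rfloor$ edges if and only if $d=o(\log n)$. For $d\sim c\log n$ the number of leftover vertices has an explicit limit law built from Kingman's coalescent, and for $d\gg\log n$ we determine its asymptotic value. The proof applies switchings to the trajectories of the process, an idea of Molloy, Surya and Warnke, and uses them to compute transition probabilities.
\end{abstract}

\section{Introduction}
Random greedy algorithms are usually analyzed by showing that a few statistics stay close to a deterministic trajectory. Such estimates lose precision near the end of the process, which is when it is decided whether the algorithm completes the object it is meant to build. In this paper we use switchings to follow one such process up to its last step.

The \emph{degree-restricted random process}, or \emph{$d$-process}, starts with $n$ isolated vertices. Call a vertex \emph{unsaturated} if its degree is less than~$d$. Each step joins a uniformly random pair of non-adjacent unsaturated vertices, and the process ends when the unsaturated vertices form a clique. Let $U$ be the final number of unsaturated vertices, and let $D$ be the final \emph{deficiency}, that is, $dn$ minus twice the number of edges. The process \emph{saturates} if it reaches $\lfloor dn/2\rfloor$ edges, i.e., if $D\le1$.

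The basic question, which goes back to Erd\H{o}s (see~\cite{RW}), is to determine the distribution of~$U$. For fixed~$d$ it was answered by Ruci\'nski and Wormald~\cite{RW}, who proved that the process saturates whp.\footnote{With high probability, meaning with probability tending to $1$ as $n\to\infty$. All logarithms are natural.} Three decades later they showed~\cite{RW2} that for fixed $d\ge2$ the probability of not saturating is asymptotic to $(d-1)/\log n$ if $dn$ is even, and to $(d-1)(d-2)/\log^2n$ if $dn$ is odd. There is also work on the minimum degree~\cite{Hof}, on Hamiltonicity~\cite{TWZ}, on the local limit~\cite{RSW}, and on how the final graph differs from a uniform one~\cite{MSW,Excess}. All of these results concern bounded degrees. To our knowledge, it has remained open how fast $d$ may grow before the process fails, and how large $U$ is once it does.

We settle both problems. In particular, the threshold for saturation is at logarithmic degree.

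\begin{theorem}[Saturation threshold]\label{thm:threshold}
Let $d=d(n)\ge1$ satisfy $n-d\to\infty$. Then the $d$-process saturates whp if and only if $d=o(\log n)$. If $d\gg\log n$, then whp it does not saturate.
\end{theorem}

Theorem~\ref{thm:threshold} is a consequence of the more precise result in Section~\ref{sec:main}. Its proof builds on the work of Molloy, Surya and Warnke~\cite{MSW}, who showed that switchings can be applied to the edge-sequences of a random process, although these are not equally likely.

\subsection{Main result: number of unsaturated vertices}\label{sec:main}
The block count of Kingman's coalescent~\cite{Kingman} is the continuous-time Markov chain that starts at infinity and jumps from $j$ to $j-1$ at rate $\binom j2$. Given $x\in(0,1)$, let $N$ be its value at time $2\log(1/x)$. It is almost surely finite, and by~\cite{Tavare} we have
\[
\P(N=j)=\sum_{h\ge j}(-1)^{h-j}\frac{(2h-1)\,(h+j-2)!}{j!\,(j-1)!\,(h-j)!}\,x^{h(h-1)}\qquad\text{for } j\ge1 .
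\]
Independently of $N$, let $\eta_1,\eta_2,\ldots$ be independent random variables with
\[
\P(\eta_h=0)=\frac{1-x}2\qquad\text{and}\qquad \P(\eta_h=j)=\frac{1-x^2}{2}\,x^{j-1}\quad\text{for } j\ge1 .
\]
Each $\eta_h$ is odd with probability $1/2$. For $\iota\in\{0,1\}$, let $\mu_{x,\iota}$ be the law of
\begin{equation}\label{eq:limit}
\Bigl(\bigl|\{h\le N:\eta_h>0\}\bigr|,\ \sum_{h\le N}\eta_h\Bigr),
\end{equation}
conditioned on the second coordinate being congruent to $\iota$ modulo~$2$.

\begin{theorem}[Unsaturated vertices and deficiency]\label{thm:main}
Let $d=d(n)\ge1$ satisfy $n-d\to\infty$.
\begin{enumerate}[(i)]
\item If $d=o(\log n)$, then whp $D\le1$.
\item Suppose that $d\sim c\log n$ and $dn\equiv\iota\pmod 2$, where $c>0$ and $\iota\in\{0,1\}$ are fixed. Then $(U,D)$ converges in distribution to $\mu_{x,\iota}$, where $x\in(0,1)$ is the unique solution of
\begin{equation}\label{eq:x}
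1/x-1+\log x=1/c .
\end{equation}
\item If $d\gg\log n$, then whp
\[
U=(1+o(1))\sqrt{\frac{dn}{(n-d)\log\bigl(n(n-d)/d\bigr)}}\qquad\text{and}\qquad D=(1+o(1))\,\frac{d}{\log\bigl(n(n-d)/d\bigr)} .
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:threshold} follows by passing to subsequences, since the deficiency is unbounded under $\mu_{x,\iota}$. In case~(ii) the saturation probability tends to
\[
2\,\E\Bigl[\Bigl(\frac{1-x}2\Bigr)^{N}\Bigr]\quad\text{if $dn$ is even,}\qquad (1-x^2)\,\E\Bigl[N\Bigl(\frac{1-x}2\Bigr)^{N-1}\Bigr]\quad\text{if $dn$ is odd.}
\]
As $c\to0$ these limits are $1-(1+o(1))c$ and $1-(1+o(1))c^2$, which is consistent with the formulas of~\cite{RW2} for fixed~$d$. Case~(iii) gives $U\sim\sqrt{d/(2\log n)}$ when $d=n^{o(1)}$, and $U\sim\sqrt{n/\log n}$ when $d\sim n/2$. The final graph contains a clique of this order.

\subsection{Proof strategy: switching method}
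The \emph{residual degree} of a vertex is $d$ minus its current degree. The main task is to find the probability that an endpoint of the next edge has residual degree one, so that it becomes saturated.

\subsubsection{Comparison of edge-sequences}
Let $u,w$ be unsaturated, and let $z$ be adjacent to $u$ but not to~$w$. Go back to the step at which $zu$ was added, and add $zw$ instead. If $w$ is still unsaturated after this change, then the new edge-sequence is exactly as likely as the old one. Averaging over all such changes shows that the total residual degree of $u$ and $w$ is split between them almost uniformly. So the residual degrees behave like independent geometric random variables, with some mean~$b$.

To first order $b$ does not change with time. The switchings also give the second-order term: each time the total residual degree falls by a factor of~$e$, the quantity $\log b$ falls by about $(b-1)^2/(d(1-d/n))$. Integrating this drift over the whole process determines the final value of~$b$. In the last steps, each endpoint of each new edge then becomes saturated with probability about $1/b$, independently of its past. This memoryless process leads to the coalescent.

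\subsubsection{Relation to earlier switching arguments}
From~\cite{MSW} we take the ideas of switching inside edge-sequences, of averaging over \emph{clusters} in which a few vertices exchange their neighbors, and of moving endpoints so that the probability of an edge-sequence is preserved. There they serve to compare final graphs of bounded degree. Here we apply them to every initial segment of the process, and obtain one-step estimates for a martingale argument. For uniform random graphs the underlying operation is well known: it is the trade of the Curveball chain~\cite{Verhelst,CBS}, and moving a single endpoint is the degree switching of Liebenau and Wormald~\cite{LW}.

\section{Core switching arguments}
This section introduces the switching setup and states the key lemmas. We deduce Theorem~\ref{thm:main} from them in Section~\ref{sec:proof}. Throughout, $n$ is sufficiently large, $n-d\to\infty$, and
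\[
q:=1-\frac dn,\qquad \sigma:=\sqrt{dq},\qquad L:=\log\frac{n\sigma}{d}=\frac12\log\frac{n(n-d)}d .
\]
Note that $L\to\infty$ and $\sigma^2\le\min\{d,n-d\}\le2\sigma^2$.

\subsection{Preliminaries: records and probabilities}
Let $G_i$ be the graph after $i$ steps, and let $m$ be the total number of steps. Write $S_i$ for the set of unsaturated vertices of $G_i$, and $r_z$ for the residual degree of a vertex~$z$. The non-edges inside $S_i$ are called \emph{open} pairs, and $Q_i$ is their number. Put
\[
k_i:=|S_i|,\qquad R_i:=\sum_z r_z=dn-2i,\qquad b_i:=\frac{R_i-1}{k_i-1},\qquad \rho_i:=Q_i\Big/\binom{k_i}2 ,
\]
where the last two are defined when $k_i\ge2$. Thus $U=k_m$ and $D=R_m$. We have $b_i\ge1$, $k_i\ge R_i/b_i$ and $k_i\ge R_i/d$, and the process cannot end while $k_i>d$.

The \emph{record} at step $i$ is the sequence $(S_j,Q_j)_{j\le\min\{i,m\}}$, and $\cF_i$ is the $\sigma$-algebra it generates. All our martingales and stopping times refer to this filtration. An \emph{edge-sequence} is a sequence of distinct edges that form a graph of maximum degree at most~$d$. The process starts with a given edge-sequence of length $i$ with probability $\prod_{j<i}1/Q_j$. Hence, given $\cF_i$, all edge-sequences with the given record are equally likely.

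\begin{observation}[Switching preserves the record]\label{obs:switch}
Fix an edge-sequence of length $i$ and distinct $u,w\in S_i$. For any number of vertices $z\notin\{u,w\}$ that are adjacent to exactly one of $u,w$, replace $zu$ by $zw$ or vice versa, keeping the position in the sequence. If $u$ and $w$ still have degree less than~$d$, then the result is an edge-sequence with the same record.
\end{observation}
\begin{proof}
No multiple edge is created. The vertices $u,w$ are unsaturated at all steps $j\le i$, and all other degrees evolve as before, so each $S_j$ is unchanged. A modified edge lies inside $S_j$ exactly when $z\in S_j$, so each $Q_j$ is unchanged too.
\end{proof}

\subsection{Definition: clusters of edge-sequences}\label{sec:clusters}
Fix a record at step $i$ with $k_i\ge4$ and $Q_i>0$. We drop the index~$i$, use primes for the values at step $i+1$, and write $\P_i,\E_i$ for conditioning on~$\cF_i$. Let $\mathbf e$ be the sequence of the first $i$ edges, let $u,v$ be the endpoints of the next edge in random order, and let $w$ be a uniformly random vertex of $S\setminus\{u\}$. Every $\mathbf e$ allows $2Q(k-1)$ equally likely triples $(u,v,w)$, so the quadruple $(\mathbf e,u,v,w)$ is uniformly distributed.

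Let $P$ be the set of vertices outside $\{u,v,w\}$ that are adjacent in $G_i$ to exactly one of $u,w$. With residual degrees also taken in $G_i$, put
\[
M:=|P|,\qquad s:=r_u+r_w,\qquad t:=s-2,\qquad \xi:=\ind_{\{w\ne v\text{ and }vw\in G_i\}} .
\]

\begin{definition}[Clusters]
The \emph{cluster} of $(\mathbf e,u,v,w)$ consists of all quadruples with the same $u,v,w$ whose edge-sequence arises from $\mathbf e$ by the switching of Observation~\ref{obs:switch}, using only vertices $z\in P$.
\end{definition}

Since $v\notin P$, the pair $uv$ remains open. So the clusters partition the quadruples, and $P,M,s,t,\xi$ are constant on each cluster. Our sharper estimates need $M\approx2\sigma^2$, which is the purpose of the next definition. We only use it when $\sigma\to\infty$.

\begin{definition}[Typical records]
Let $M_{yz}$ be the number of vertices outside $\{y,z\}$ that are adjacent to exactly one of $y,z$. The graph $G_i$ is \emph{balanced} if $|M_{yz}-2\sigma^2|\le r_y+r_z+\sigma^{7/4}$ for all distinct $y,z\in S_i$. The record at step $i$ is \emph{typical} if $b_i\le\sigma^{5/4}$ and $\P_i(G_i\text{ is not balanced})\le\sigma^{-10}$.
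\end{definition}

\subsection{Key lemmas: one-step estimates and final phase}
The first three lemmas are our switching results, and their proofs are deferred to Section~\ref{sec:switching}. In Lemmas~\ref{lem:rate} and~\ref{lem:open} the record is as in Section~\ref{sec:clusters}, and the implicit constants do not depend on $n$, $d$ or the record.

\begin{lemma}[Saturation rate]\label{lem:rate}
There is $\kappa=\kappa_i\in[0,1]$, determined by the record, such that the following holds.
\begin{enumerate}[(i)]
\item $\P_i(r_u=1)=(1-\kappa)/b$.
\item $\E_i s^j=O(b^j)$ for every fixed integer $j\ge1$.
\item For every $\eps>0$ there is $\gamma_\eps>0$ such that $\kappa\ge\gamma_\eps\min\{1,b^2/\sigma^2\}$ whenever $b\ge1+\eps$ and $k\ge1/\gamma_\eps$.
\item If the record is typical and $b\le\sigma$, then
\[
\kappa=\frac{(b-1)^2}{\sigma^2}+\frac{b^2}{\sigma^2}\cdot O\biggl(\frac b\sigma+\frac1{\sigma^{1/4}}+\frac1k+\frac{\min\{1,\sqrt{d/k}\}}{b}\biggr).
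\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Density of open pairs]\label{lem:open}
The following holds.
\begin{enumerate}[(i)]
\item $\E_i[\rho'-\rho]=O(k^{-2})$ and $\E_i[(\rho'-\rho)^2]=O\bigl(k^{-3}+\rho/(bk^2)\bigr)$.
\item If the record is typical, then
$\displaystyle \E_i[\rho'-\rho]=-\frac2{k^2}+O\Bigl(\frac1{k^3}+\frac1{bk^2}+\frac{\rho}{\sigma^{1/2}R}\Bigr)$.
\item If $R=k$, then $\E_i[1-\rho']\le(1-\rho)\,\alpha_k$, where $\alpha_k:=\bigl(1-1/\binom k2\bigr)^{-1}$.
\end{enumerate}
\end{lemma}

Since $\alpha_k=k(k-1)/((k-2)(k+1))$, we have $\prod_{k\ge3}\alpha_k=3$.

The future of the process depends only on its \emph{state}, which consists of the induced graph $G_i[S_i]$ and the residual degrees on~$S_i$. The \emph{uniform state} with parameters $(k,R,Q)$ consists of a uniformly random graph with $Q$ non-edges on $k$ given vertices, and an independent uniformly random vector of $k$ positive residual degrees with sum~$R$. Let $\mu(k,R,Q)$ be the law of $(U,D)$ for the process started from this state.

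\begin{lemma}[Equidistribution of small states]\label{lem:equi}
If the record is typical and $R^2=o(\log\sigma)$, then the conditional law of the state is within total variation distance $o(1)$ of the uniform state with parameters $(k,R,Q)$.
\end{lemma}

The next lemma, proved in Section~\ref{sec:limit}, is where the coalescent enters.

\begin{lemma}[Limit law from a uniform state]\label{lem:limit}
Fix $x\in(0,1)$ and $\iota\in\{0,1\}$. For any sequence of parameters with $k\to\infty$, $k/R\to1-x$, $Q/\binom k2\to1$ and $R\equiv\iota\pmod2$, we have $\mu(k,R,Q)\to\mu_{x,\iota}$.
\end{lemma}

Finally, when $d=\Omega(\log n)$ we have $\sigma\to\infty$, and we define
\[
\omega:=\min\{\sigma,L\}^{1/10}\qquad\text{and}\qquad i_0:=\max\{i:\ dn-2i\ge n\sigma\omega^2\}.
\]
The following lemma rests on standard random graph estimates, and is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}[Initial phase and typical records]\label{lem:typical}
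If $d=\Omega(\log n)$, then whp the following holds.
\begin{enumerate}[(i)]
\item $i_0<m$, $k_{i_0}=(1-o(1))n$ and $\rho_{i_0}=(1+o(1))q$.
\item The record is typical at every step $i_0\le i\le m$ with $k_i\ge2$ and $\max_{i_0\le j\le i}b_j\le\sigma^{5/4}$.
\end{enumerate}
\end{lemma}

\section{Martingale arguments: proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $K=K(n)<n$ be an integer that tends to infinity, to be chosen in each case. Let $\tau$ be the first step $i$ with $k_i\le K$ or $i=m$. Then $k_\tau\ge K-1$, and Lemmas~\ref{lem:rate} and~\ref{lem:open} apply at all steps $i<\tau$. We measure time on the logarithmic scale
\[
\ell_i:=\log(n\sigma/R_i)=L+\log(d/R_i).
\]
All $o(1)$ terms below are uniform in~$i$.

\subsection{Preliminaries: mean residual degree}
By Lemma~\ref{lem:rate}(i) and the symmetry between $u$ and $v$, we have $\E_i k'=k-2(1-\kappa)/b$. This is equivalent to the exact identity
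\begin{equation}\label{eq:mart}
\E_i\Bigl[\frac1{b_{i+1}}\Bigr]=\frac1{b_i}\Bigl(1+\frac{2\kappa_i}{R_i-3}\Bigr).
\end{equation}
We therefore compare $b_i$ with the non-increasing sequence
\[
\hb_i:=b_0\prod_{j<i}\Bigl(1+\frac{2\kappa_j}{R_j-3}\Bigr)^{-1}.
\]
For $i<\tau$ we have $R_i>K$, and so
\begin{equation}\label{eq:step}
\log\hb_i-\log\hb_{i+1}=(1+o(1))\,\kappa_i\,(\ell_{i+1}-\ell_i)=o(1).
\end{equation}

\begin{lemma}[Concentration]\label{lem:conc}
Whp $b_i=(1+o(1))\hb_i$ for all $i\le\tau$. Furthermore, if whp $\sum_{i<\tau}k_i^{-2}=o(1)$, then whp $\rho_\tau=1-o(1)$, and hence $k_\tau\le K$.
\end{lemma}
\begin{proof}
By~\eqref{eq:mart}, $W_i:=\hb_i/b_i$ is a martingale with $W_0=1$ and $W_{i+1}/W_i=(k_{i+1}-1)/\E_i[k_{i+1}-1]$. Stop it at $\tau$, or earlier if it exceeds~$2$. Its final variance is then at most
\[
4\,\E\sum_{i<\tau}\frac{(k_i-k_{i+1})^2}{(k_i-3)^2}\le16\sum_{k>K}\frac1{(k-3)^2}=O(1/K),
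\]
because each value of $k$ is left at most once. Doob's inequality gives the first claim.

For the second, suppose that the sum is whp at most $\eps_n=o(1)$. Stop at $\tau$, or at the first $i$ with $\sum_{j\le i}k_j^{-2}>\eps_n$ if this is earlier. By $\rho_0=1$ and Lemma~\ref{lem:open}(i), the expectation of $1-\rho$ at this time is $O(\eps_n)$, and Markov's inequality applies.
\end{proof}

To integrate the drift in Lemma~\ref{lem:rate}(iv), for $b>1$ we define
\[
\Phi(b):=\frac1{b-1}-\log\frac b{b-1},\qquad\text{so that}\qquad b\,\Phi'(b)=-\frac1{(b-1)^2}.
\]
This function decreases from $\infty$ to $0$. It satisfies $\Phi(b)\le\frac12(b-1)^{-2}$, with asymptotic equality as $b\to\infty$. Hence, for $b$ bounded away from~$1$, the derivative of $\log\Phi$ with respect to $\log b$ lies between two negative constants. Define $\beta$ by
\[
\sigma^2\Phi(\beta)=L .
\]
In case~(ii) of Theorem~\ref{thm:main} we have $L/\sigma^2\to1/c$, so $\beta\to1/(1-x)$ by~\eqref{eq:x}. In case~(iii) we have $L=o(\sigma^2)$, since $L\le\log n$ always holds and $L\le\log(2\sigma)$ for $d>n/2$. Thus $\beta\sim\sigma/\sqrt{2L}\to\infty$.

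\begin{lemma}[Mean residual degree]\label{lem:mean}
In cases~(ii) and~(iii) of Theorem~\ref{thm:main}, let $K\le\sigma$. Then whp $i_0<\tau$, and the following holds for all $i_0\le i\le\tau$: the record is typical, $b_i\le2\omega^2\sigma$, and
\begin{equation}\label{eq:mean}
\sigma^2\Phi(b_i)=\ell_i+o(L)\qquad\text{provided that }\ell_i\le2L .
\end{equation}
In particular, $\ell_i\le(1+o(1))L$ implies $b_i\ge(1-o(1))\beta$, and $\ell_i=(1+o(1))L$ implies $b_i=(1+o(1))\beta$.
\end{lemma}
\begin{proof}
Assume the conclusions of Lemma~\ref{lem:typical} and the first conclusion of Lemma~\ref{lem:conc}. Then $i_0<\tau$ and $\hb_{i_0}\sim\omega^2\sigma$. As $\hb_i$ is non-increasing, we get $b_i\le2\omega^2\sigma\le\sigma^{5/4}$ for $i_0\le i\le\tau$, so these records are typical. It remains to prove~\eqref{eq:mean}, and it suffices to do so with $\hb_i$ in place of~$b_i$.

While $\hb_i>\sigma/\omega$, Lemma~\ref{lem:rate}(iii) gives $\kappa_i=\Omega(\omega^{-2})$. During these steps $\log\hb_i$ falls by at most $3\log\omega+o(1)$, and we start from $\ell_{i_0}=-2\log\omega+o(1)$. So by~\eqref{eq:step}, up to and including the first step with $\hb_i\le\sigma/\omega$, we have
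\[
|\ell_i|=O(\omega^2\log\omega)=o(L)\qquad\text{and}\qquad\sigma^2\Phi(\hb_i)=O(\omega^2)=o(L).
\]

Now consider a step $i<\tau$ with $\hb_i\le\sigma/\omega$ and $\sigma^2\Phi(\hb_i)\le3L$. Then $\hb_i$ is bounded away from~$1$, and in case~(iii) it tends to infinity. Call the step \emph{exceptional} if we are in case~(ii) and $k_i\le d^2$. At all other steps, Lemma~\ref{lem:rate}(iv) gives $\kappa_i=(1+o(1))(\hb_i-1)^2/\sigma^2$, and so~\eqref{eq:step} yields
\[
\sigma^2\bigl(\Phi(\hb_{i+1})-\Phi(\hb_i)\bigr)=(1+o(1))(\ell_{i+1}-\ell_i).
\]
At exceptional steps the same holds with $O(1)$ in place of $1+o(1)$. These steps have $R_i\le d^3$, so their increments of $\ell$ sum to $O(\log d)=o(L)$. Summing over $i$ gives~\eqref{eq:mean}. It also shows inductively that $\sigma^2\Phi(\hb_i)\le3L$ persists while $\ell_i\le2L$.
\end{proof}

\subsection{Small degrees: proof of Theorem~\ref{thm:main}(i)}
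Let $i_1$ be the first step with $R_i\le\sqrt n$. Up to this step we have $k_i\ge R_i/d>n^{1/3}>d$, so $i_1<m$. We claim that whp $b_{i_1}=1+o(1)$.

Apply Lemma~\ref{lem:conc} with $K=\lfloor n^{1/3}\rfloor$, and suppose that $\hb_{i_1}\ge1+2\eps$ for some fixed $\eps>0$. Then $b_i\ge1+\eps$ for all $i\le i_1$. The function $\Psi(b):=\log b-\sigma^2/(2b^2)$ has derivative $1+\sigma^2/b^2$ with respect to $\log b$. So Lemma~\ref{lem:rate}(iii) and~\eqref{eq:step} give
\[
\Psi(\hb_0)-\Psi(\hb_{i_1})\ge\tfrac12\gamma_\eps(\ell_{i_1}-\ell_0)\ge\tfrac14\gamma_\eps\log n .
\]
But the left-hand side is at most $\log b_0+\sigma^2/2=O(d)=o(\log n)$. This contradiction proves the claim.

It follows that $\nu:=\E[1-1/b_{i_1}]\to0$. Now choose a new $K\to\infty$ with $K\le n^{1/3}$ and $K\nu\to0$. By~\eqref{eq:mart}, the sequence $1-1/b_i$ is a non-negative supermartingale up to time~$\tau$. The maximal inequality shows that whp
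\begin{equation}\label{eq:small}
\frac{R_i-k_i}{R_i-1}=1-\frac1{b_i}<\frac1K\qquad\text{for all } i_1\le i\le\tau .
\end{equation}
Using $k_i\ge R_i/d$ before step $i_1$ and $k_i\ge R_i/2$ afterwards, we get $\sum_{i<\tau}k_i^{-2}=O(d^2/\sqrt n+1/K)$. By Lemma~\ref{lem:conc}, whp $\rho_\tau=1-o(1)$ and $k_\tau\le K$. Then~\eqref{eq:small} forces $R_\tau=k_\tau$, so all remaining residual degrees equal one.

Condition on such a record, and continue until the first step $\tau'$ at which $k\le3$ or the process ends. Lemma~\ref{lem:open}(iii) gives $\E_\tau[1-\rho_{\tau'}]\le3(1-\rho_\tau)=o(1)$. Since $1-\rho_{\tau'}$ is either $0$ or at least $1/3$, whp we are left with two or three pairwise non-adjacent vertices of residual degree one. After one more step we have $D\le1$. \qed

\subsection{Logarithmic degrees: proof of Theorem~\ref{thm:main}(ii)}
Let $K:=\lfloor(\log d)^{1/3}\rfloor$. Every step $i\le\tau$ with $R_i\le d^3$ has $\ell_i=(1+o(1))L$, so by Lemma~\ref{lem:mean} whp all these steps have $b_i\sim1/(1-x)$. Using $k_i\ge R_i/d$ for the earlier steps, we get $\sum_{i<\tau}k_i^{-2}=O(1/d+1/K)$. By Lemma~\ref{lem:conc}, whp the record at step $\tau$ is typical and satisfies
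\[
k_\tau\in\{K-1,K\},\qquad k_\tau/R_\tau=1-x+o(1),\qquad\rho_\tau=1-o(1),\qquad R_\tau\equiv\iota\pmod2 .
\]
For such a record we have $R_\tau^2=o(\log\sigma)$. By Lemma~\ref{lem:equi}, the conditional law of $(U,D)$ is within $o(1)$ of $\mu(k_\tau,R_\tau,Q_\tau)$. Lemma~\ref{lem:limit} holds for every sequence of parameters, so this law tends to $\mu_{x,\iota}$ uniformly over all such records. \qed

\subsection{Large degrees: proof of Theorem~\ref{thm:main}(iii)}
Let $K:=\lfloor\sqrt\beta\rfloor$, and note that $\beta^2/q\sim d/(2L)$. Condition on a record at step $i_0$ that satisfies Lemma~\ref{lem:typical}(i), and fix error terms for which Lemma~\ref{lem:mean} holds. Let $\tau'$ be the first step $i\ge i_0$ at which
\[
i=\tau,\qquad\text{or}\qquad R_i<d/(4L),\qquad\text{or}\qquad\rho_i>2q,
\]
or one of the conclusions of Lemma~\ref{lem:mean} fails. For $i_0\le i<\tau'$ we have $\ell_i\le L+\log(4L)$, and so $b_i\ge(1-o(1))\beta$.

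Call such a step \emph{early} if $R_i\ge d\omega^5$, and \emph{late} otherwise. Early steps have $k_i\ge R_i/(2\omega^2\sigma)$, so their values of $k_i^{-2}$ sum to $O(\omega^4\sigma^2/(d\omega^5))=O(q/\omega)$. Late steps have $\ell_i=(1+o(1))L$, and thus $k_i=(1+o(1))R_i/\beta$. In both cases $k_i=\Omega(\beta/q)$. Since $\beta^2/(d\omega^5)=o(q)$, it follows that
\begin{equation}\label{eq:sum}
\sum_{i_0\le j<i}\frac2{k_j^2}=\frac{\beta^2}{R_i}+o(q)=O(q)\qquad\text{for all } i_0\le i\le\tau'.
\end{equation}

We estimate the drift of $\rho$ by Lemma~\ref{lem:open}(i) at early steps, and by Lemma~\ref{lem:open}(ii) at late steps. Using~\eqref{eq:sum}, we obtain
\[
\sum_{i_0\le j<i}\E_j[\rho_{j+1}-\rho_j]=-\frac{\beta^2}{R_i}+o(q)+O\Bigl(\frac q\omega+\frac q\beta+\frac{q\log(L\omega)}{\sigma^{1/2}}\Bigr)=-\frac{\beta^2}{R_i}+o(q).
\]
By Lemma~\ref{lem:open}(i) and~\eqref{eq:sum}, the conditional variances sum to $O(q^2/\beta)=o(q^2)$. So Doob's inequality shows that whp
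\begin{equation}\label{eq:rho}
\rho_i=q-\frac{\beta^2}{R_i}+o(q)\qquad\text{for all } i_0\le i\le\tau'.
\end{equation}

This excludes $\rho_{\tau'}>2q$. It also excludes $R_{\tau'}<d/(4L)$, which would make $\rho_{\tau'}$ negative. Whp the conclusions of Lemma~\ref{lem:mean} do not fail, and $k_{\tau'}=\Omega(\beta/q)>K$. Hence whp $\tau'=m$, so that $\rho_{\tau'}=0$. Now~\eqref{eq:rho} gives $D\sim\beta^2/q\sim d/(2L)$, and Lemma~\ref{lem:mean} gives $U\sim D/\beta\sim\sqrt{d/(2Lq)}$, as claimed. \qed

\section{Switching results: deferred proofs}\label{sec:switching}
We now return to the setting of Section~\ref{sec:clusters}. We first analyze a single cluster, and then average over clusters.

\subsection{Counting in one cluster}
Fix a cluster. For $0\le j\le t$, let $p_j$ be the proportion of its members with $r_u=j+1$. If $A$ vertices of $P$ are attached to $u$ and $B=M-A$ are attached to $w$, then $r_u-r_w=B-A+\xi$. Every way of attaching $P$ with $r_u,r_w\ge1$ occurs exactly once, so
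\begin{equation}\label{eq:pj}
p_j\ \text{ is proportional to }\ \binom{M}{(M+h_j)/2},\qquad\text{where } h_j:=2j-t-\xi=B-A .
\end{equation}
Hence $p_j$ is a non-increasing function of $|h_j|$. In particular $p_j\ge p_0$ for all $j$, and so
\[
\chi:=1-(t+1)p_0\in[0,1].
\]
Since $p_j\ge(1-\chi)/(t+1)$, the law $(p_j)$ is within total variation distance $\chi$ of the uniform law.

\begin{lemma}[Residual degrees in a cluster]\label{lem:cluster}
In every cluster the following holds.
\begin{enumerate}[(a)]
\item The mean of $r_u$ is at least that of $r_w$, and at least half of the members have $\min\{r_u,r_w\}\ge s/6$.
\item $\chi\ge\frac1{42}\min\{1,t(t-1)/\sigma^2\}$.
\item $\displaystyle\chi=\frac{t(t-1)+3t\xi}{3(M+1)}+O\Bigl(\frac{s^4}{(M+1)^2}\Bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\ge t/2$ we have $|h_j|\le|h_{t-j}|$, so $p_j\ge p_{t-j}$. This gives the first claim in~(a). The $a$-th smallest of the numbers $|h_j|$ is at most~$a$, and $\lceil(t+1)/2\rceil\le s/2$. So at least half of the members have $|r_u-r_w|\le s/2+1$, and hence $\min\{r_u,r_w\}\ge\max\{1,s/4-1/2\}\ge s/6$.

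If $p_0=0$, then $\chi=1$ and $s>M$, so (b) and (c) are trivial. Suppose that $p_0>0$. Increasing $|h_j|$ from $h$ to $h+2$ divides the binomial coefficient in~\eqref{eq:pj} by $(1+y)/(1-y)$, where $y=(h+1)/(M+1)$. The logarithm of this factor is at least $2y$, and it is $2y+O(y^3)$ for $y\le1/2$. Since $(h+2)^2-h^2=4(h+1)$, we get
\[
\log\frac{p_j}{p_0}\ge\frac{h_0^2-h_j^2}{2(M+1)},
\]
with equality up to $O(s^4/M^3)$ if $s^2\le M$. The average of $h_j^2$ over $0\le j\le t$ is $t(t+2)/3+\xi^2$. Therefore
\begin{equation}\label{eq:chi}
\frac1{1-\chi}=\frac1{t+1}\sum_{j=0}^t\frac{p_j}{p_0}\ge1+\frac{t(t-1)+3t\xi}{3(M+1)},
\end{equation}
with equality up to $O(s^4/M^2)$ if $s^2\le M$. This proves~(c), which is trivial when $s^2>M$.

For~(b) we may assume $t\ge2$. Counting neighbors and non-neighbors of $u$ and $w$ gives
\[
M+1\le\min\{2d,\,2(n-d)+s\}+1\le4\sigma^2+3t(t-1).
\]
So the last fraction in~\eqref{eq:chi} is at least $\frac1{21}\min\{1,t(t-1)/\sigma^2\}$, and~(b) follows.
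\end{proof}

\subsection{Saturation rate: proof of Lemma~\ref{lem:rate}}
We compute expectations in two ways, by averaging inside clusters and by averaging over~$w$. The latter uses
\begin{equation}\label{eq:avg}
\E_i[r_w\mid\mathbf e,u,v]=\frac{R-r_u}{k-1}=b-\frac{r_u-1}{k-1}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
Define $\kappa:=\E_i\chi$. If $r_u=1$, then $r_w=t+1$. So the two ways of averaging give
\begin{equation}\label{eq:double}
1-\kappa=\E_i\bigl[r_w\ind_{\{r_u=1\}}\bigr]=b\,\P_i(r_u=1),
\end{equation}
which is~(i). By Lemma~\ref{lem:cluster}(a) and~\eqref{eq:avg} we have
\[
\E_is^j\le2\cdot6^j\,\E_i[r_u^{j-1}r_w]\le2\cdot6^jb\,\E_is^{j-1},
\]
and~(ii) follows by induction.

Put $g_z:=r_z-1$, so that $t=g_u+g_w$ and $t(t-1)\ge g_ug_w$. By~\eqref{eq:avg} and~(ii),
\begin{equation}\label{eq:g}
\E_ig_w=b-1+O(b/k)\qquad\text{and}\qquad\E_i[g_ug_w]=(b-1)\,\E_ig_u+O(b^2/k).
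\end{equation}
Lemma~\ref{lem:cluster}(a) gives $\E_ig_u\ge\E_ig_w$. So $\E_i[g_ug_w]=\Omega_\eps(b^2)$ when $b\ge1+\eps$ and $k$ is large in terms of~$\eps$. Since $\E_i[(g_ug_w)^2]=O(b^4)$, the Paley--Zygmund inequality shows that $t(t-1)=\Omega_\eps(b^2)$ with probability $\Omega_\eps(1)$. Now Lemma~\ref{lem:cluster}(b) implies~(iii).

Suppose that the record is typical. Let $\cE$ be the event that $s\le\sigma^{3/2}$ and $|M-2\sigma^2|\le2\sigma^{7/4}$. We have $|M-M_{uw}|\le1$, and $\P_i(s>\sigma^{3/2})=O(\sigma^{-11})$ by~(ii) with $j=44$. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:E}
\P_i(\cE^c)\le2\sigma^{-10}\qquad\text{and}\qquad\E_i[s^j\ind_{\cE^c}]=O(b^j\sigma^{-5})\quad\text{for fixed } j .
\end{equation}
Hence Lemma~\ref{lem:cluster}(c) yields
\begin{equation}\label{eq:kappa}
\kappa=\frac{\E_i[t(t-1)]+3\,\E_i[t\xi]}{6\sigma^2}+O\Bigl(\frac{b^2}{\sigma^{9/4}}+\frac{b^4}{\sigma^4}\Bigr).
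\end{equation}
For $b\le\sigma$ this shows $\kappa=O(b^2/\sigma^2)$, and so $\E_i[\chi s^j]=O(b^j\sqrt\kappa)=O(b^{j+1}/\sigma)$. If $g_u$ were uniform on $\{0,\ldots,t\}$, then $g_u-g_w$ would have mean zero and $g_ug_w$ would have mean $t(t-1)/6$. As the true law is within distance $\chi$ of uniform, we obtain
\[
\E_ig_u=\E_ig_w+O(b^2/\sigma)\qquad\text{and}\qquad\E_i[t(t-1)]=6\,\E_i[g_ug_w]+O(b^3/\sigma).
\]
By~\eqref{eq:g} it follows that $\E_i[t(t-1)]=6(b-1)^2+O(b^3/\sigma+b^2/k)$. Finally, $\P_i(\xi=1)\le d/(k-1)$ implies $\E_i[t\xi]=O(b\min\{1,\sqrt{d/k}\})$. Inserting both estimates into~\eqref{eq:kappa} proves~(iv).
\end{proof}

\subsection{Open pairs: proof of Lemma~\ref{lem:open}}
A vertex that becomes saturated removes all its open pairs. We use the clusters to compare their number with that of the random vertex~$w$.

\begin{proof}[Proof of Lemma~\ref{lem:open}]
Let $o_z$ be the number of open pairs containing $z$, and put $\delta_z:=o_z-1-\rho(k-1)$, so that $|\delta_z|\le k$. Let $X$ and $Y$ be the indicators of $r_u=1$ and $r_v=1$. Then $\E_iX=\E_iY\le1/b$. We have
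\[
Q'=Q-1-X(o_u-1)-Y(o_v-1)\qquad\text{and}\qquad\binom{k'}2=\binom k2-(k-1)(X+Y)+XY,
\]
and therefore
\begin{equation}\label{eq:drho}
\rho'-\rho=-\bigl(1+X\delta_u+Y\delta_v+\rho XY\bigr)\Big/\binom{k'}2 .
\end{equation}

Condition on the cluster and on $X=1$. Then $A-B=t+\xi$, and each vertex of $P$ is attached to $u$ with probability $A/M$. A vertex of $P\cap S$ contributes $-1$ to $o_u-o_w$ if it is attached to $u$, and $+1$ otherwise. All other pairs together contribute~$\xi$. Hence
\[
\E_i[X(o_u-o_w)]=\E_i[X\xi]-\E_i[X\theta],\qquad\text{where }\theta:=\frac{(t+\xi)\,|P\cap S|}M ,
\]
with $\theta:=0$ if $M=0$. On the other hand, the average of $o_w$ over $w$ is $(2Q-o_u)/(k-1)\in[\rho k-1,\rho k]$. It follows that
\begin{equation}\label{eq:o}
\E_i[X\delta_u]=-\E_i[X\theta]+O(1/b)\qquad\text{and}\qquad\E_i[X(o_u+o_w)]\le(2\rho k+1)/b .
\end{equation}
In particular $\E_i[X|\delta_u|]=O((\rho k+1)/b)$, which together with~\eqref{eq:drho} gives the second moment bound in~(i). Using $1/\binom{k'}2=2/k^2+O(k^{-3})$ and the symmetry between $u$ and $v$, we also get
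\begin{equation}\label{eq:drift}
\E_i[\rho'-\rho]=-\frac2{k^2}\bigl(1-2\,\E_i[X\theta]\bigr)+O\Bigl(\frac1{k^3}+\frac1{bk^2}\Bigr).
\end{equation}
Since $X\theta\le Xr_w$, equation~\eqref{eq:double} gives $0\le\E_i[X\theta]\le1$. This completes the proof of~(i).

We always have $\theta\le s$ and $|P\cap S|\le o_u+o_w$, so $\theta\le\sigma^{-1/2}(o_u+o_w)$ on the event~$\cE$. For a typical record, \eqref{eq:E} and~\eqref{eq:o} thus give
\[
\E_i[X\theta]=O\Bigl(\frac{\rho k+1}{\sigma^{1/2}b}+\frac b{\sigma^5}\Bigr)=O\Bigl(\frac{\rho k}{\sigma^{1/2}b}+\frac1b\Bigr).
\]
As $bk\ge R$, part~(ii) follows from~\eqref{eq:drift}.

For~(iii) we have $X=Y=1$. Let $f$ and $f'$ be the numbers of edges of $G_i$ inside $S$ and $S\setminus\{u,v\}$, and let $a_z$ be the number of neighbors of $z$ in~$S$. Then $f'=f-a_u-a_v$, so $\E_if'=f-2\,\E_ia_u$. In each cluster we have $A\ge B$, so on average $u$ has at least as many neighbors in $S\setminus\{u,v,w\}$ as $w$ does. Summing over $w\in S\setminus\{u,v\}$ gives $(k-3)\,\E_ia_u\ge2\,\E_if'$. Hence $\E_if'\le f(k-3)/(k+1)$, and dividing by $\binom{k-2}2$ proves~(iii).
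\end{proof}

\subsection{Equidistribution: proof of Lemma~\ref{lem:equi}}
\begin{proof}[Proof of Lemma~\ref{lem:equi}]
Consider the states on $S$ with parameters $(k,R,Q)$. There are at most $2^{R^2}=\sigma^{o(1)}$ of them. For distinct $u,w\in S$ we allow two kinds of move. The first transfers one unit of residual degree from $u$ to $w$ and keeps the graph. The second replaces an edge $zu$ by a non-edge $zw$ and keeps all residual degrees. These moves connect all the states, since the second kind slides indistinguishable tokens along the line graph of $K_k$, which is connected.

Fix two states that differ by a move at $u,w$. Partition the edge-sequences with the given record into classes under the switchings of Observation~\ref{obs:switch} at $u,w$. As the record is typical, the classes with $M_{uw}<\sigma^2$ have total probability at most $\sigma^{-10}$. In any other class, $M'\ge\sigma^2-k$ of the switchable vertices lie outside~$S$. If one of our states occurs in this class, then it occurs exactly $\binom{M'}{A'}$ times, for some $A'=M'/2+O(R)$. The other state then occurs $\binom{M'}{A'\pm1}$ times, which is the same up to a factor of $1+O(R/\sigma^2)$.

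So the probabilities of the two states differ by $O(R/\sigma^2)$. By connectivity, the probabilities of any two states differ by at most $\sigma^{-2+o(1)}$, and the lemma follows.
\end{proof}

\section{Limit law: deferred proof}\label{sec:limit}
We prove Lemma~\ref{lem:limit} in two steps. Call a sequence of parameters $(k,R,Q)$ \emph{admissible} if it satisfies the assumptions of that lemma. We first show that the choice of admissible sequence does not matter, and then identify the limit in a solvable model.

\subsection{Coupling: forgetting the initial state}
\begin{lemma}[Loss of memory]\label{lem:forget}
For any two admissible sequences, the total variation distance between the corresponding laws $\mu(k,R,Q)$ tends to zero.
\end{lemma}
\begin{proof}
In a uniformly random composition of $R$ into $k\ge2$ positive parts, a given part equals $1$ with probability $(k-1)/(R-1)$. If we decrease this part by one, deleting it when it reaches zero, then the composition is again uniform given its number of parts. We can therefore generate the process from a random word $y_1,\ldots,y_R\in\{0,1\}$, independent of the graph, in which $y_1=1$ and $k-1$ further ones are placed uniformly. When the total residual degree is~$r$, the next edge $uv$ saturates $u$ if $y_r=1$, and saturates $v$ if $y_{r-1}=1$. Just before this step there are $k(r):=y_1+\cdots+y_r$ unsaturated vertices.

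Condition on the word. By induction, the graph on the unsaturated vertices stays uniform given its number $f$ of edges, so $f$ is a Markov chain. It stops when $f=\binom{k(r)}2$. If a step saturates no vertex, then $f$ increases by one. Otherwise the new value of $f$ is the number of marked elements in a uniform $\binom{k(r-2)}2$-subset of a set with $\binom{k(r)}2-1$ elements, of which $f$ are marked. Provided that $k(r-2)\ge2$, the latter step multiplies the expected value of the density $\pi:=f/\binom{k(r)}2$ by $\alpha_{k(r)}$. Recall that these factors have product at most~$3$.

Let $J\to\infty$ with $J\le R$ and $J\equiv\iota\pmod2$. By Hoeffding's inequality for sampling without replacement, whp $k(r)\ge(1-x)r/2$ for all $J\le r\le R$. For such a word, run the chain until it stops or reaches $r=J$. The expectation of $\pi$ at this time is at most
\[
3\biggl(1-Q\Big/\binom k2+\sum_{J<r\le R}1\Big/\binom{k(r)}2\biggr)=o(1).
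\]
Stopping means $\pi=1$, so whp the chain reaches $r=J$ with density $\pi_J=o(1)$. As $J$ may grow arbitrarily slowly, this also shows that $D$ and $U$ are tight.

At $r=J$, start a second chain $f^\circ$ from $0$, using the same word. Couple the chains by using nested sets of marked elements. Then $f^\circ\le f$, so the second chain does not stop before the first. The difference $f-f^\circ$ is unchanged in steps that saturate no vertex, and is thinned in the same way as $f$ in the other steps. So when the first chain stops, the expectation of $\ind_{\{U\ge2\}}(f-f^\circ)/\binom U2$ given the situation at $r=J$ is at most $3\pi_J$. Since $U$ is tight, whp $f=f^\circ$ at that time, and then both chains give the same outcome $(U,D)$.

The law of the second chain depends only on the law of $y_2,\ldots,y_J$. If $J$ grows slowly enough, then for both admissible sequences this is within distance $o(1)$ of independent Bernoulli$(1-x)$ variables. The lemma follows.
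\end{proof}

\subsection{Geometric residual degrees: proof of Lemma~\ref{lem:limit}}
The last part of the next proof is a form of the classical thinning relation between coalescing and annihilating particle systems; see Arratia~\cite{Arratia}.

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Start the process from $k$ isolated vertices whose residual degrees are independent, each equal to $j\ge1$ with probability $(1-x)x^{j-1}$. Given their sum $R$, this is the uniform state with parameters $(k,R,\binom k2)$. Moreover $D\equiv R\pmod2$, and $k/R\to1-x$ in probability as $k\to\infty$. We shall show that $(U,D)$ converges to the unconditioned law of~\eqref{eq:limit}, in which each parity has probability $1/2$. Conditioning on $R\equiv\iota$ and applying Lemma~\ref{lem:forget} then completes the proof.

By memorylessness, we may generate this process as follows. Go through all pairs in random order, and add a pair if both its vertices are unsaturated. Each endpoint of an added pair becomes saturated with probability $1-x$, independently. At the end, give the $U$ surviving vertices fresh independent geometric residual degrees.

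Toss the two coins of every pair in advance. Only the pairs with at least one success affect~$U$, and each pair has this property with probability $1-x^2$. We can select and order these pairs by giving all pairs independent exponential clocks of rate one, and keeping those that ring by time $T:=2\log(1/x)$. Hence $U=Z_T$, where $(Z_\lambda)_{\lambda\ge0}$ is the Markov chain that starts at $k$ and leaves $j$ at rate $\binom j2$. It jumps down by two with probability
\[
a:=\frac{(1-x)^2}{1-x^2}=\frac{1-x}{1+x},
\]
and otherwise by one.

The polynomial $F_\lambda(z):=\E z^{Z_\lambda}$ therefore satisfies $\partial_\lambda F=\frac12(1-z)(z+a)\,\partial_z^2F$. In the variable
\[
\zeta:=\frac{z+a}{1+a}=\frac{1-x}2+\frac{1+x}2\,z
\]
this becomes $\partial_\lambda F=\frac12\zeta(1-\zeta)\,\partial_\zeta^2F$. The operator on the right generates the Wright--Fisher diffusion $(V_\lambda)$ on $[0,1]$. It preserves the polynomials of degree at most $k$, so the equation has a unique solution in that space. Since $0\le a<1$, for $z\in[0,1]$ we get
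\[
\E z^U=\E\bigl[((1+a)V_T-a)^k\ \big|\ V_0=\zeta\bigr]\longrightarrow\P(V_T=1\mid V_0=\zeta)\qquad\text{as } k\to\infty .
\]
The same computation with $a=0$ describes Kingman's coalescent, and shows that the limit equals $\E\zeta^N$. Thus $U$ converges in distribution to a binomial variable with $N$ trials and success probability $(1+x)/2$. Given $U$, the deficiency is a sum of $U$ independent geometric variables. This is the law of~\eqref{eq:limit}.
\end{proof}

\section{Epilogue: heuristics and open problems}
Equation~\eqref{eq:x} can be guessed from the balls-in-bins viewpoint of~\cite{RW2}. Suppose that each vertex is offered a Poisson number of edges with mean~$\lambda$, independently of the others. Then only a few vertices remain unsaturated once $\lambda-d-d\log(\lambda/d)\approx\log n$, and their residual degrees are roughly geometric with ratio $x=d/\lambda$. This heuristic ignores that adjacent vertices cannot be joined again, which is what stops the process. The switchings take that restriction into account exactly.

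We close with three questions that our results do not answer. The first concerns the fluctuations of $U$ for $d\gg\log n$, which we expect to be Gaussian. The second is the case of bounded $n-d$, where Theorem~\ref{thm:main}(iii) suggests that a positive proportion of the vertices stay unsaturated unless $d=n-1$. The third is to allow different degree bounds at different vertices. Observation~\ref{obs:switch} remains valid in that setting, but the law~\eqref{eq:pj} is then no longer close to uniform.

\appendix
\section{Appendix}\label{sec:appendix}
Here we prove Lemma~\ref{lem:typical}. Give the pairs of vertices independent uniform birth times in $[0,1]$, and let $\Gamma_p$ be the binomial random graph of pairs born by time~$p$. We obtain the $d$-process by going through the pairs in order of birth, and rejecting those that contain a saturated vertex. Let $I(p)$ be the number of pairs accepted by time~$p$.

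\subsection{Proof of Lemma~\ref{lem:typical}(i): initial phase}
Choose $p$ with $(n-1)p=d-\omega\sigma$. The degree $d_z$ of a vertex $z$ in $\Gamma_p$ has variance $(1+o(1))\sigma^2$. At most $\sum_z\max\{d_z-d,0\}$ pairs are rejected by time $p$, and so
\[
R_{I(p)}\le\sum_z\bigl(d-d_z+2\max\{d_z-d,0\}\bigr)=\sum_z|d_z-d| .
\]
The right-hand side has expectation $O(n\sigma\omega)$, so whp $I(p)>i_0$. By Chebyshev's inequality $\P(d_z\ge d)=O(\omega^{-2})$, so whp at most $n/\omega$ vertices are saturated at step~$i_0$.

The graph $G_{i_0}$ has $\frac12\bigl(n(n-1-d)+R_{i_0}\bigr)=(1+o(1))qn^2/2$ non-edges. Each saturated vertex lies in $n-1-d\le qn$ of them. Hence $Q_{i_0}=(1+o(1))qn^2/2$, as required. \qed

\subsection{Proof of Lemma~\ref{lem:typical}(ii): typical records}
We shall find an event $\cB$ with $\P(\cB)\le\sigma^{-20}$, outside which $G_i$ is balanced at every step $i$ covered by Lemma~\ref{lem:typical}(ii). This suffices: whether a step $i$ is covered is determined by $\cF_i$, and by Doob's inequality whp $\P_i(\cB)\le\sigma^{-10}$ for all~$i$. We distinguish three cases.

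\medskip\noindent\textbf{Case $\sigma\ge\log^2n$:}
Choose $p$ with $(n-1)p=d-\sigma^{3/2}$. In $\Gamma_p$, each $M_{yz}$ is binomial with mean $2(n-2)p(1-p)=2\sigma^2+O(\sigma^{3/2})$. By Bernstein's inequality, with probability at least $1-n^2e^{-\Omega(\sigma)}$ all degrees and all $M_{yz}$ are within $\sigma^{3/2}/2$ of their means. In that case no pair has been rejected, and $I(p)\le i_0$. Afterwards each vertex gains at most $2\sigma^{3/2}$ edges, so $M_{yz}=2\sigma^2+O(\sigma^{3/2})$ at all later steps.

\medskip\noindent\textbf{Case $\sigma<\log^2n$ and $d>n/2$:}
Here $n-d\le2\log^4n$ and $\sigma^2=n-d-o(1)$. Choose $p$ with $(n-1)(1-p)=\log^5n$. By Chernoff's inequality and a union bound, with probability at least $1-1/n$ every vertex of $\Gamma_p$ has at least $\frac12\log^5n$ non-neighbors, and any two vertices have at most three common non-neighbors. Again no pair has been rejected, and $I(p)\le i_0$. Non-neighborhoods only shrink, so $M_{yz}=2(n-1-d)+r_y+r_z-O(1)$ at all later steps.

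\medskip\noindent\textbf{Case $\sigma<\log^2n$ and $d\le n/2$:}
Here $\Omega(\log n)=d\le2\log^4n$ and $\sigma^2=d-o(1)$. If $y,z$ have $C$ common neighbors, then $M_{yz}=2d-r_y-r_z-2C-O(1)$. So it suffices to show $C=O(\sigma^{3/2})$ for unsaturated $y,z$.

Put $n_j:=n^{2^{-j}}$, and let $J$ be maximal with $n_J\ge d^{20}$. Then $n_J<d^{40}$ and $J=O(\log\log n)$. For $1\le j\le J$, stage $j$ consists of the steps with $n_j<k_i\le n_{j-1}$. Fix two vertices that are unsaturated when stage $j$ begins. While both stay unsaturated during this stage, at least $n_j/2$ open pairs contain one of them, and at most $2d$ of these would create a common neighbor. At most $2d$ edges are added at the two vertices, so they gain ten common neighbors in this period with probability at most $(8d^2/n_j)^{10}\le n_j^{-8}$. There are at most $n_{j-1}^2=n_j^4$ pairs to consider. So, with probability $1-O(d^{-80})$, any two unsaturated vertices have at most $10J$ common neighbors up to the first step $i^*$ with $k_{i^*}\le n_J$.

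We have $i_0<i^*<m$, because $k_{i_0}\ge n/d>n_J$ and $k_{i^*}>d$. At step $i^*$, given the edge-sequence, each unsaturated vertex is chosen as $u$ with probability at least $(k-d)/(k(k-1))\ge1/(2k)$. If $b_{i^*}\le\sigma^{5/4}$, then Lemma~\ref{lem:rate}(ii) with a sufficiently large fixed exponent gives
\[
\P_{i^*}\Bigl(\max_zr_z>\sigma^{3/2}\Bigr)\le2d^{40}\,\P_{i^*}\bigl(r_u>\sigma^{3/2}\bigr)\le\sigma^{-21}.
\]
If no residual degree exceeds $\sigma^{3/2}$, then any two vertices gain at most $2\sigma^{3/2}$ further common neighbors. If instead $b_{i^*}>\sigma^{5/4}$, then no step $i\ge i^*$ is covered. Since $10J\le\sigma^{3/2}$, this completes the proof. \qed

\end{document}
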